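\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\N{\mathbf{N}}
\def\Z{\mathbf{Z}}
\def\HH{\mathbf{H}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand{\stmt}[1]{\par\vspace{.1in}\noindent{\bf #1}}
\newcommand{\gap}{\par\vspace{.1in}}

\title{Quasi-exactly solvable quartic: classification of level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study multiple eigenvalues of the operator $y''-(z^4-2bz^2+2Jz)y$ with the boundary conditions of Bender and Boettcher. For every positive integer $J$ we list all complex level crossings. They are all double, the only singularities of the spectral locus are ordinary nodes, and the discriminant of the quasi-exactly solvable spectral polynomial has simple zeros. For arbitrary complex $J$ the largest multiplicity is three, and we list all triple eigenvalues.
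\end{abstract}

\section{Introduction}\label{intro}

The quartic oscillator of Bender and Boettcher \cite{BB} can be written as
\begin{equation}\label{oper}
y''-(z^4-2bz^2+2Jz)y=\lambda y,\qquad y(te^{\pm\pi i/3})\to0,\quad t\to+\infty.
\end{equation}
We allow all three parameters to be complex. The eigenvalues are the zeros of an entire function $F(b,J,\lambda)$. The {\em multiplicity} of an eigenvalue is the order of this zero in $\lambda$, which is also the size of its Jordan cell. A {\em level crossing} is a point where the multiplicity exceeds one. Let $Z_J\subset\C^2$ be the zero set of $F$ for fixed $J$.

For a positive integer $J$, some eigenfunctions are polynomial multiples of $e^{h}$, where $h(z)=z^3/3-bz$. They correspond to the quasi-exactly solvable (QES) component $Z_J^{QES}$ of $Z_J$. This is the zero set of an irreducible polynomial $Q_J(b,\lambda)$, monic of degree $J$ in $\lambda$; see \cite{EG}.

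Eremenko and Gabrielov \cite[Theorem 1]{EG} proved that a level crossing on $Z_J^{QES}$ is a zero of $\partial Q_J/\partial\lambda$ or a point of $Z_{-J}$. This leaves open how many eigenvalues can collide, and whether both cases can occur at one point. They asked whether $Z_J$ has any crossings more complicated than the branch points and simple self-intersections seen in computations.

The identity conjectured in \cite{EG} was proved by Mukhin and Tarasov \cite{MT}. The real part of $Z_J$ for integer $J$, including its self-intersections, was described in \cite{EG2,EG3}. Shapiro and Tater \cite{ST} noticed that the zeros of the discriminant of $Q_J$ resemble those of the Yablonskii--Vorob'ev polynomials. Bertola, Chavez-Heredia and Grava \cite{BCG} characterized the repeated roots of $Q_J$ and studied them as $J\to\infty$.

Here we answer the question of \cite{EG} for all complex $b$. For a positive integer $J$, no more than two eigenvalues ever collide, the two cases above exclude each other, and all crossings can be enumerated (Theorem~1). The discriminant of $Q_J$ has only simple zeros (Theorem~2). For complex $J$ the sharp bound on the multiplicity is three, and we enumerate the points where it is attained (Theorem~3). Triple eigenvalues in a different PT-symmetric family were found by Dorey, Dunning, Lishman and Tateo \cite{DDLT}.

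The proofs use Thurston's description of projective structures by grafting, in the form due to Gupta and Mj \cite{GM}, which is recalled in section \ref{graft}. In section \ref{ineq} we prove an inequality for the derivatives of asymptotic values with respect to $\lambda$. This inequality, and the covering argument of section \ref{disc}, are modeled on the theorem of Scannell and Wolf \cite{SW} on grafting of closed surfaces. In sections \ref{double}--\ref{triple} the inequality turns level crossings into fixed points of holomorphic contractions. Appendix A contains an estimate needed for Theorem~2.

\section{Level crossings}\label{results}

Let $\N=\{0,1,2,\ldots\}$. A {\em simple branch point} is a smooth point $(b_0,\lambda_0)$ of $Z_J$ near which $b-b_0\sim c(\lambda-\lambda_0)^2$ with $c\neq0$. A line is {\em vertical} if it is parallel to the $\lambda$-axis.

\stmt{Theorem 1.} {\em Let $J$ be a positive integer. For every complex $b$, all eigenvalues of $(\ref{oper})$ have multiplicity at most two. The level crossings form four disjoint families $\mathcal F_0,\ldots,\mathcal F_3$.

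a) $\mathcal F_0=Z_J^{QES}\cap Z_{-J}$ is the set of all singular points of $Z_J$. Near each of them, $Z_J$ consists of two smooth branches with distinct non-vertical tangents. These points are labeled by the triples $(n_1,n_2,n_3)\in\N^3$ with $n_1+n_3=J-1$. Complex conjugation interchanges $n_1$ and $n_3$.

b) All other level crossings are simple branch points. Those on $Z_J^{QES}$ form the family $\mathcal F_2$ of $J(J-1)/2$ points. The rest lie on $Z_{-J}$ and form two complex conjugate families $\mathcal F_1,\mathcal F_3$, each labeled by $\N^2$.}
\gap

Each label is used exactly once. The labels count the full turns in three angles defined in section \ref{graft}. The real points of $\mathcal F_0$, those with $n_1=n_3$, are the crossings found in \cite{EG,EG3}.

\stmt{Corollary.} {\em Let $\gamma$ join the two directions in $(\ref{oper})$, and let $y$ be the elementary eigenfunction with monic polynomial factor. All zeros of $\int_\gamma y^2dz$ on $Z_J^{QES}$ are simple. Each of them is a zero of $\partial Q_J/\partial\lambda$ or a point of $Z_{-J}$, but not both.}

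\stmt{Theorem 2.} {\em Distinct points of the same family $\mathcal F_j$ have distinct coordinates $b$. The discriminant of $Q_J$ with respect to $\lambda$ has only simple zeros.}
\gap

We have not decided whether points of two different families can have the same $b$.

\stmt{Theorem 3.} {\em For all complex $b$ and $J$, the eigenvalues of $(\ref{oper})$ have multiplicity at most three. The points $(b,J,\lambda)$ of multiplicity three are in one-to-one correspondence with the triples $(n_1,n_2,n_3)\in\N^3$, and
\begin{equation}\label{strip}
n_1+n_3+1<\Re J<n_1+n_3+2.
\end{equation}
Such a point is real if and only if $n_1=n_3$.

Near a double or triple eigenvalue, the equation $F=0$ is equivalent to
$$(\lambda-\lambda_0)^2=\alpha\qquad\mbox{or}\qquad(\lambda-\lambda_0)^3+\alpha(\lambda-\lambda_0)+\beta=0,$$
respectively. Here $\lambda_0$ is holomorphic in $(b,J)$, and $(\alpha,\beta)$ are local coordinates in the $(b,J)$-plane.}
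\gap

In other words, the projection of the surface $F=0$ onto the $(b,J)$-plane has only folds and cusps.

\section{Asymptotic values}\label{asval}

Let $S_p=\{z:|\arg z-\pi p/3|<\pi/6\}$, $0\le p\le5$. The differential equation in (\ref{oper}) has solutions $y_p$, entire in $(z,b,J,\lambda)$, such that
\begin{equation}\label{asym}
y_p=z^{-1}\exp\left((-1)^{p+1}(h(z)+J\log z)\right)\left(1+O(1/z)\right)
\end{equation}
in closed subsectors of $|\arg z-\pi p/3|<\pi/2$, locally uniformly in the parameters \cite{Sibuya}. By Cauchy's estimate, (\ref{asym}) can be differentiated. A dot will always mean $\partial/\partial\lambda$ with $z,b,J$ fixed.

For $p<q$ put $W_{pq}=W_{qp}=y_py_q'-y_p'y_q$. We take $F=W_{15}$. From (\ref{asym}),
\begin{equation}\label{sides}
W_{01}=W_{23}=W_{45}=2,\quad W_{12}=W_{34}=-2,\quad W_{05}=2e^{2\pi iJ}.
\end{equation}
For $p,q,r,s$ in cyclic order we have the Pl\"ucker relation
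\begin{equation}\label{pl}
W_{pr}W_{qs}=W_{pq}W_{rs}+W_{qr}W_{sp}.
\end{equation}
Applied to $0,1,4,5$ and to $1,2,3,4$, it gives
\begin{equation}\label{comp}
W_{13}W_{24}=4(1-e^{-2\pi iJ})\quad\mbox{on } Z_J.
\end{equation}
The substitution $z\mapsto-z$ shows that $Z_{-J}=\{W_{24}=0\}$. Furthermore, $Z_J^{QES}=\{W_{15}=W_{13}=W_{35}=0\}$. Indeed, if $y_1,y_3,y_5$ are proportional, then $y_1e^{-h}$ is a polynomial by (\ref{asym}), and the converse is clear.

A ratio $f$ of two independent solutions has an asymptotic value $w_p$ in $S_p$, and $w_p=w_q$ exactly when $W_{pq}=0$. We regard $0,\ldots,5$ as the vertices of a hexagon, listed counterclockwise. A {\em triangulation} $T$ is a set of three non-crossing diagonals. If $e=pr\in T$ separates the triangles $pqr$ and $rsp$, with $p,q,r,s$ in cyclic order, we set
\begin{equation}\label{X}
X_e=\frac{W_{qr}W_{sp}}{W_{pq}W_{rs}}=\frac{(w_r-w_q)(w_s-w_p)}{(w_q-w_p)(w_s-w_r)},
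\qquad 1+X_e=\frac{W_{pr}W_{qs}}{W_{pq}W_{rs}}.
\end{equation}
These are the coordinates of Fock and Goncharov \cite{FG}. By a theorem of Bakken \cite{Bakken}, the asymptotic values modulo fractional-linear transformations are local coordinates in the space of monic centered potentials. So {\em the map $(b,J,\lambda)\mapsto(X_e)_{e\in T}$ is locally biholomorphic wherever $W_e\ne0$ for all $e\in T$.}

Put $\epsilon_{pr}=((-1)^p+(-1)^r)/2$. This vanishes for the sides and the long diagonals, so $\epsilon_e\neq0$ for at least two $e\in T$. In the product $\prod X_e^{\epsilon_e}$, a triangle $pqr$ contributes $W_{pq}$ with the exponent $((-1)^q-(-1)^p)/2$. The Wronskians of the diagonals therefore cancel, and (\ref{sides}) gives
\begin{equation}\label{prod}
\prod_{e\in T}X_e^{\epsilon_e}=e^{2\pi iJ}.
\end{equation}

\section{Grafting}\label{graft}

Let $\HH$ be the upper half-plane with the metric $|dx|/\Im x$. Fix $T$ and complex numbers $x=(x_e)_{e\in T}$ with $\theta_e:=\Im x_e\ge0$. Take the ideal hexagon in $\HH$ whose vertices have cross-ratios (\ref{X}) equal to $\exp\Re x_e$. Cut it along $T$, insert a lune of angle $\theta_e$ along each $e\in T$, and attach a lune of infinite angle to each side.

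Explicitly, a triangle $\Delta=pqr$ has a chart $f_\Delta$ onto the ideal triangle in $\HH$ with vertices $\infty,-1,0$. The lune on its side $e=pr$ is the strip
\begin{equation}\label{lune}
\pi/2-\theta_e\le\Im\log f_\Delta\le\pi/2,
\end{equation}
where $\theta_e=\infty$ if $e$ is a side of the hexagon. If $e\in T$, the triangle $rsp$ beyond the lune is mapped by $\exp(x_e)f_\Delta$ onto the ideal triangle with vertices $0,1,\infty$. Any of these charts continues to a locally injective map $f$ of the whole surface to the sphere.

The following is the case of degree four of \cite[Theorem 1.2 and section 5]{GM}.

\stmt{Theorem A.} {\em This surface can be identified with the $z$-plane so that $f$ is a ratio of two solutions of the equation in $(\ref{oper})$, and the vertex $p$ is the logarithmic singularity of $f^{-1}$ corresponding to $S_p$. This gives a homeomorphism from the space of labeled ideal hexagons with non-negative weights $\theta_e$ on non-crossing diagonals onto the space $\C^3$ of parameters $(b,J,\lambda)$. Diagonals of weight zero are disregarded.}
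\gap

So each $T$ defines a continuous, proper, injective map $G_T:\{x:\Im x_e\ge0\}\to\C^3$. We call its image the {\em cell} of $T$. The cells cover $\C^3$. On the cell of $T$ we have $W_e\neq0$ and $X_e=\exp x_e$ for $e\in T$. By Bakken's theorem, $G_T$ is locally biholomorphic in $\HH^3$. Complex conjugation of the parameters corresponds to the reflection $p\mapsto-p\pmod 6$ of the weighted hexagon.

The equation with $b=J=\lambda=0$ is invariant under rotation by $\pi/3$, and no non-empty set of non-crossing diagonals is. So this point has zero weights and belongs to every cell. By continuity, (\ref{prod}) now implies
\begin{equation}\label{sum}
\sum_{e\in T}\epsilon_ex_e=2\pi iJ.
\end{equation}

\section{Basic inequality}\label{ineq}

Put $\omega_e=\dot W_e/W_e$ and $\xi_e=\dot X_e/X_e$. By (\ref{sides}), $\omega_e=0$ for the sides of the hexagon.

\stmt{Lemma 1.} {\em At every point of the cell of $T$,}
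$$I_T:=\sum_{e\in T}\Im(\xi_e\overline{\omega_e})>0.$$

{\em Proof.} The given point determines a partition of the $z$-plane into triangles and lunes, which we keep fixed. For a triangle $\Delta=pqr$ we have
$$f_\Delta=\pm\frac{W_{pq}\,y_r}{W_{qr}\,y_p}.$$
This formula defines $f_\Delta$ for nearby $\lambda$, with the same asymptotic values $\infty,-1,0$ in $S_p,S_q,S_r$. On $\Delta$ consider
$$N_\Delta=|\dot f_\Delta|^2/(\Im f_\Delta)^2.$$
A cyclic permutation of $p,q,r$ changes $f_\Delta$ by an automorphism of $\HH$ independent of $\lambda$, so it does not change $N_\Delta$. The Schwarzian derivative of $f_\Delta$ is $-2(z^4-2bz^2+2Jz+\lambda)$, so $\dot f_\Delta\not\equiv0$. Away from the zeros of $\dot f_\Delta$, the function $\log N_\Delta$ is strictly subharmonic. Hence
\begin{equation}\label{pos}
\iint_\Delta\nabla^2N_\Delta>0.
\end{equation}
We will estimate the sum of these integrals by Green's formula.

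First we examine the behavior at infinity. Near the side $e=pr$, use the coordinate $\zeta=\sigma+it=\log f_\Delta$. Then $e$ is the line $t=\pi/2$, with $\Delta$ above it and the lune (\ref{lune}) below it. Let $g(\zeta)=\dot f_\Delta/f_\Delta$. This function is holomorphic on $\Delta$ and on the closed lune, and $N_\Delta=|g|^2/\sin^2t$.

Expand $y_r$ in the basis $y_p,y_{p+1}$ (indices modulo $6$). The coefficient of $y_{p+1}$, which dominates in $S_p$, is $W_e$ times a constant independent of $\lambda$. The same holds with $p$ and $r$ interchanged. So by (\ref{asym}), in closed subsectors of $S_p$ and $S_r$ the function $\zeta$ is asymptotic to a constant multiple of $z^3$, and
\begin{equation}\label{g}
g(\zeta)=\omega_{pq}-\omega_{qr}\pm\omega_e+O(|\zeta|^{-1/3}),\qquad\zeta\to\infty,\quad|\arg(\pm\zeta)|\le\pi/4.
\end{equation}
If $e$ is a side of the hexagon, then $\omega_e=0$, and (\ref{asym}) holds for both $y_p$ and $y_r$ inside a sector of opening $2\pi/3$. In this case (\ref{g}) holds for $-5\pi/4\le\arg\zeta\le\pi/4$. In both cases Cauchy's estimate gives
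\begin{equation}\label{dg}
g'(\zeta)=O(|\zeta|^{-4/3})
\end{equation}
in the lune and in the two adjacent cusps of $\Delta$.

Cut off the cusp $p$ of $\Delta$ by the segment $\Im f_\Delta=L$, which has length $1$ in the coordinate $f_\Delta$. On this segment $\dot f_\Delta=O(L)$ and $d\dot f_\Delta/df_\Delta=g+g'=O(1)$, so the gradient of $N_\Delta$ is $O(1/L)$. The same applies to the other cusps. Therefore the integral (\ref{pos}) equals the outward flux of $\nabla N_\Delta$ through the three sides of $\Delta$. Flux is conformally invariant, so for each side we compute it in the corresponding coordinate $\zeta$.

Put
$$\Phi(t)=\int_{-\infty}^\infty\frac{\partial}{\partial t}|g(\sigma+it)|^2\,d\sigma.$$
The integral converges by (\ref{g}) and (\ref{dg}). Since $|g|^2$ is subharmonic, $\Phi$ is non-decreasing in the range (\ref{lune}). The flux out of $\Delta$ through $e$ is $-\Phi(\pi/2)$.

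If $e$ is a side of the hexagon, then $\Phi(t)\to0$ as $t\to-\infty$ by (\ref{dg}). So this flux is non-positive.

If $e\in T$, let $\Delta'$ be the triangle beyond the lune. It has the chart $X_ef_\Delta$, so $N_{\Delta'}=|g+\xi_e|^2/\sin^2(t+\theta_e)$. By (\ref{g}), the flux out of $\Delta'$ through the line $t=\pi/2-\theta_e$ is
$$\Phi(\pi/2-\theta_e)+2\Re\left(\overline{\xi_e}\int ig'\,d\sigma\right)=\Phi(\pi/2-\theta_e)+4\Im(\xi_e\overline{\omega_e}).$$
Thus the two fluxes associated with $e$ add up to at most $4\Im(\xi_e\overline{\omega_e})$. Summing (\ref{pos}) over the four triangles, we obtain $4I_T>0$.

\section{Four triangulations}\label{four}

By (\ref{X}), the vectors $\xi=(\xi_e)_{e\in T}$ and $\omega=(\omega_e)_{e\in T}$ satisfy $\xi=M\omega$, where $M$ is a real skew-symmetric matrix. The cancellation which gave (\ref{prod}) means that $M\epsilon=0$ and $\sum\epsilon_e\xi_e=0$.

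We claim that {\em no $\xi_e$ vanishes on the cell of $T$.} Otherwise $\xi$ satisfies two independent real linear equations. After multiplying $\omega$ and $\xi$ by a number of modulus one, which does not change $I_T$, the vector $\xi$ is real. Then $M\Im\omega=0$, and $I_T=-\langle M\Re\omega,\Im\omega\rangle=0$, contrary to Lemma~1.

Suppose that $F$ vanishes at a point of the cell of $T$. Then $15\notin T$, so $T$ has $d\ge1$ diagonals at the vertex $0$. Let $X_1,\ldots,X_d$ be their cross-ratios, in the order of their other ends. If we normalize $f$ by $w_0=\infty$, these are the ratios of consecutive edges of a broken line from $w_1$ to $w_5$. Adding the edges, we see that $F$ equals
\begin{equation}\label{E}
E=1+X_d+X_dX_{d-1}+\ldots+X_d\cdots X_1
\end{equation}
up to a non-vanishing holomorphic factor. In particular $dF\ne0$ on the surface $F=0$.

If $d=1$, then $\dot E=X_1\xi_1\neq0$, and the eigenvalue is simple. So every level crossing lies in the cell of one of the four triangulations with $d\ge2$. We list them, with their diagonals numbered $1,2,3$ in the order shown, together with the relation (\ref{sum}):
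\begin{equation}\label{table}
\begin{array}{ll}
T_0=(02,03,04),\qquad&2\pi iJ=x_1+x_3,\\
T_1=(03,04,13),&2\pi iJ=x_2-x_3,\\
T_2=(02,04,24),&2\pi iJ=x_1+x_2+x_3,\\
T_3=(02,03,35),&2\pi iJ=x_1-x_3.
\end{array}
\end{equation}
In each case $M_{12}=1$ and $\epsilon_3\neq0$. Adding a multiple of $\epsilon$ to $\omega$ changes neither $\xi$ nor $I_T$. So in computing $I_T$ we may assume that $\omega_3=0$, and then $\xi_1=\omega_2$, $\xi_2=-\omega_1$. This gives
\begin{equation}\label{kappa}
I_T=2\Im(\xi_2\overline{\xi_1}),\qquad\mbox{hence}\qquad\kappa:=\xi_2/\xi_1\in\HH
\end{equation}
on the cell of $T$.

Thus $\kappa$, as a function of $x$, maps $\HH^3$ holomorphically into $\HH$. By the Schwarz--Pick lemma, it does not increase distances, where the distance in $\HH^3$ is the largest of the three hyperbolic distances. In particular,
\begin{equation}\label{SP}
\frac{|\dot\kappa|}{\Im\kappa}\le\max_k\frac{|\xi_k|}{\theta_k}.
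\end{equation}

We will also use the theorem of Earle and Hamilton \cite{EH}: {\em a holomorphic map of a bounded domain in $\C^n$ into a compact subset of this domain has exactly one fixed point.} Such a map strictly contracts the Carath\'eodory metric, so the eigenvalues of its derivative at the fixed point have modulus less than one.

\section{Double eigenvalues}\label{double}

Let $T$ be one of $T_1,T_2,T_3$, and consider a point where $F=0$ and $I_T>0$. Near it, $F$ is a non-vanishing multiple of $R=\log(-X_2(1+X_1))$. With $D=\xi_1^{-1}\partial/\partial\lambda$ we have
$$DR=\kappa+\frac{X_1}{1+X_1},\qquad D^2R=D\kappa+\frac{X_1}{(1+X_1)^2}.$$
So a level crossing is characterized by the equations
\begin{equation}\label{cross}
X_1=-\frac{\kappa}{1+\kappa},\qquad X_2=-(1+\kappa),
\end{equation}
and at a level crossing
\begin{equation}\label{eta}
D^2R=\kappa(1+\kappa)(\eta-1),\qquad\mbox{where}\quad\eta:=\frac{\dot\kappa}{\xi_1\kappa(1+\kappa)}.
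\end{equation}

For $\tau\in\HH$, the numbers $-\tau/(1+\tau)$, $-(1+\tau)$ and $1/\tau$ lie in the lower half-plane. We take their logarithms with imaginary parts in $(\pi,2\pi)$, and define $\phi:\HH\to\C^3$ by
$$\phi_1=\log\frac{-\tau}{1+\tau},\qquad\phi_2=\log(-1-\tau),\qquad
\phi_3=\left\{\begin{array}{ll}\phi_2&\mbox{for }T_1,\\ \log(1/\tau)&\mbox{for }T_2,\\ \phi_1&\mbox{for }T_3.\end{array}\right.$$
The linear form in (\ref{table}) is constant on $\phi$: it equals $4\pi i$ for $T_2$, and $0$ otherwise. As this form vanishes on $\xi$, differentiation of $\phi_1$ and $\phi_2$ shows that
\begin{equation}\label{dphi}
\phi'(\kappa)=\frac{\xi}{\xi_1\kappa(1+\kappa)}.
\end{equation}
Let $\Omega=\{\mu\in\C^3:\Im\mu_k>-\pi,\ k=1,2,3\}$.

\stmt{Lemma 2.} {\em For every $\mu\in\Omega$, the equation
\begin{equation}\label{mu}
x-\phi(\kappa(x))=\mu
\end{equation}
has exactly one solution $x\in\HH^3$. It depends holomorphically on $\mu$, and $|\eta|<1$ at this solution.}
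\gap

{\em Proof.} The solutions are $x=\mu+\phi(\tau)$, where $\tau$ is a fixed point of the map
$$\Psi:\HH\to\HH,\qquad\Psi(\tau)=\kappa(\mu+\phi(\tau)).$$
Let $B_L$ be the hyperbolic disc of radius $L$ centered at $i$. Each $\exp\phi_k$ maps $\HH$ onto a half-plane bounded by $\R$, so $|\Re\phi_k|\le L+O(1)$ on $B_L$. The imaginary parts of $\mu_k+\phi_k$ stay in a compact subset of $(0,\infty)$ independent of $L$. Hence $\mu+\phi(B_L)$ lies within distance $O(\log L)$ of the point $(i,i,i)$. It follows that $\Psi(B_L)\subset B_{L/2}$ for all large $L$.

So $\Psi$ has exactly one fixed point, and $|\Psi'|<1$ there. By (\ref{dphi}), this derivative equals $\eta$. Holomorphic dependence follows from the implicit function theorem.
\gap

{\em Proof of Theorem 1.} On the cell of $T_0$ we have $X_1X_3=e^{2\pi iJ}=1$, so
$$E=(1+X_2)(1+X_3).$$
By (\ref{X}), the first factor vanishes where $W_{24}=0$, that is on $Z_{-J}$. The second vanishes where $W_{35}=0$, that is on $Z_J^{QES}$. The two factors are local coordinates in the $(b,\lambda)$-plane, and their $\lambda$-derivatives are non-zero. So the level crossings in this cell are the points where $X_1=X_2=X_3=-1$. They have multiplicity two and the local structure stated in a). By (\ref{table}), they are the points with
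$$x_k=(2n_k+1)\pi i,\qquad n_k\in\N,\qquad n_1+n_3=J-1.$$
The reflection $p\mapsto-p$ interchanges $n_1$ and $n_3$. Every point of $Z_J^{QES}\cap Z_{-J}$ is among these, because $T_0$ is the only triangulation containing none of the diagonals $13,15,35,24$.

Let $\mathcal F_j$ be the set of level crossings in the cell of $T_j$, $j=1,2,3$. By (\ref{cross}) and (\ref{table}), it is given by (\ref{mu}) with $\mu=2\pi i(n_1,n_2,n_3)$, where the $n_k$ are integers satisfying
$$n_2-n_3=J,\qquad n_1+n_2+n_3=J-2,\qquad n_1-n_3=J,$$
for $j=1,2,3$, respectively. The conditions $\theta_k\ge0$ are equivalent to $n_k\geq0$. By Lemma~2, each such triple gives exactly one point, and by (\ref{eta}) its multiplicity is two. The curve $Z_J$ is smooth there, since $X_1,X_2$ are local coordinates for fixed $J$ and $\partial E/\partial X_1\neq0$. So it is a simple branch point.

All three weights are positive at each of the points we found, so these points are distinct by Theorem~A. On $\mathcal F_2$ we have $W_{24}\ne0$, so $\mathcal F_2\subset Z_J^{QES}\setminus Z_{-J}$ by (\ref{comp}). On $\mathcal F_1$ and $\mathcal F_3$ the solution $y_3$ is not proportional to $y_1$, so these families lie in $Z_{-J}\setminus Z_J^{QES}$. The reflection interchanges $T_1$ and $T_3$. Counting the triples finishes the proof.
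\gap

{\em Proof of the Corollary.} On $Z_J^{QES}$, Green's formula gives $\dot F=\pm\int_\gamma y^2dz$. At a point of $\mathcal F_2$, $\lambda$ is a local parameter on the curve, and $\dot F$ has a simple zero. Near a point of $\mathcal F_0$, the curve is $X_3=-1$, and $\dot F$ is a non-vanishing multiple of the local parameter $1+X_2$. The tangent is vertical in the first case only, and the point belongs to $Z_{-J}$ in the second case only.

\section{Discriminant}\label{disc}

{\em Proof of Theorem 2.} Let $j\in\{1,2,3\}$. By Lemma~2, we may use $\mu\in\Omega$ as holomorphic coordinates on an open subset of the cell of $T_j$. By (\ref{mu}) and (\ref{dphi}),
\begin{equation}\label{dmu}
\dot\mu=(1-\eta)\xi,\qquad\mbox{so}\qquad\Im(\dot\mu_2\overline{\dot\mu_1})>0.
\end{equation}
For $j=0$ we put $\mu=x$ and $\Omega=\HH^3$, and the same inequality holds by (\ref{kappa}). In all cases $\Re\mu=0$ at the points of $\mathcal F_j$.

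Let $\Omega_J$ be the part of $\Omega$ corresponding to the given $J$. By (\ref{table}), it is the intersection of $\Omega$ with a complex affine plane, and $K=\Im\Omega_J$ is a convex domain in a real plane. We claim that
$$\Pi:\Omega_J\to\C\times K,\qquad\Pi(\mu)=(b,\Im\mu),$$
is a diffeomorphism.

A tangent vector to $\Omega_J$ annihilated by $db$ is $c\dot\mu$ with $c\in\C$. By (\ref{dmu}), it is real only if $c=0$. So $\Pi$ is a local diffeomorphism. If $(b,\Im\mu)$ stays in a compact subset of $\C\times K$, then the weights $\theta_k$ stay in a compact subset of $(0,\infty)$. By Appendix~A, $\lambda$ is bounded. Since $G_{T_j}$ is proper, $x$ stays in a compact subset of $\HH^3$, so $\mu$ is bounded. Thus $\Pi$ is proper, and hence a covering. As $\Omega_J$ is connected and $\C\times K$ is simply connected, the claim follows.

Suppose that two distinct points of $\mathcal F_j$ have the same $b$. Join their images in $\C\times K$ by a segment, and let $\mu(t)$, $0\le t\le1$, be its preimage. Then $a=\Im\mu'(t)$ is a constant vector, and $\mu'(t)$ is a non-zero complex multiple of $\dot\mu$. By (\ref{dmu}),
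$$\frac{d}{dt}\left(a_2\Re\mu_1-a_1\Re\mu_2\right)=\Im\left(\mu_2'\overline{\mu_1'}\right)>0.$$
This is impossible, because $\Re\mu=0$ at both ends.

Now let $b_0$ be a zero of the discriminant. By Theorem~1, the multiple roots of $Q_J(b_0,\cdot)$ correspond to points of $\mathcal F_2$, so there is just one. It is a simple branch point. Hence exactly two roots collide as $b\to b_0$, and the square of their difference has a simple zero at $b_0$.

\section{Triple eigenvalues}\label{triple}

In this section $J$ is any complex number. We first continue the inequality of Lemma~1 beyond the cells. We keep the notation $\theta_k=\Im x_k$ when these angles are negative. Let
$$P=\{x\in\C^3:\theta_1>\pi/2,\ \theta_2>\pi/2,\ \theta_3>-\pi\}.$$

For $j=1,2,3$, the triangulation $T_j$ is obtained from $T_0$ by flipping its $j$-th diagonal. If $A_1,A_2,A_3$ are the cross-ratios of $T_0$, then by (\ref{X}) those of $T_1,T_2,T_3$ are
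\begin{gather*}
\left(A_2(1+A_1),\ A_3,\ \frac1{A_1}\right),\qquad
\left(\frac{A_1A_2}{1+A_2},\ A_3(1+A_2),\ \frac1{A_2}\right),\\
\left(A_1,\ \frac{A_2A_3}{1+A_3},\ \frac1{A_3}\right).
\end{gather*}
Since $A_1A_3$ does not depend on $\lambda$, substitution in (\ref{kappa}) gives
\begin{equation}\label{flip}
I_{T_j}=I_{T_0}+2\left|\frac{\dot A_j}{A_j}\right|^2\Im\frac{A_j}{1+A_j}.
\end{equation}

Using the principal logarithms of $1+A_j$ and $A_j/(1+A_j)$, we lift the flip to a biholomorphic map $\Lambda_j$. It sends $\{|\theta_j|<\pi\}$ in the coordinates $x$ of $T_0$ onto $\{|\theta_3|<\pi\}$ in the coordinates of $T_j$. Both $\Lambda_j$ and $\Lambda_j^{-1}$ act on the angles as follows. The flipped angle $\vartheta$ becomes $-\vartheta$. The other two receive increments which lie between $0$ and $\vartheta$, and so does the sum of these increments. If $\vartheta=0$ and the other angles are non-negative, both sets of coordinates describe the same weighted hexagon.

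\stmt{Lemma 3.} {\em For $j=1,2,3$, the map $G_{T_j}$ extends holomorphically to $P$, with $X_k=\exp x_k$ and $I_{T_j}>0$.}
\gap

{\em Proof.} First we extend $G_{T_0}$ to
$$P_0=\{x:\theta_k>-\pi\mbox{ for all }k,\quad\theta_k+\theta_l>0\mbox{ for all }k\neq l\}.$$
At a point of $P_0$, at most one angle $\theta_k$ is non-positive. If there is one, $\Lambda_k$ makes all angles non-negative, and we put $G_{T_0}=G_{T_k}\circ\Lambda_k$. By (\ref{flip}) and Lemma~1, $I_{T_0}\ge I_{T_k}>0$ there.

Now let $x\in P$ and $\theta_3\le0$. The angles of $\Lambda_j^{-1}(x)$ are, in some order,
$$\theta_1-a_1,\quad\theta_2-a_2,\quad|\theta_3|,\qquad\mbox{with}\quad a_1,a_2\ge0,\quad a_1+a_2\le|\theta_3|<\pi.$$
So $\Lambda_j^{-1}(x)\in P_0$, and we put $G_{T_j}=G_{T_0}\circ\Lambda_j^{-1}$. By (\ref{flip}), $I_{T_j}\ge I_{T_0}>0$ there.

Both extensions are continuous. The flipped cross-ratio is never $-1$, so the required Wronskians do not vanish, and $X_k=\exp x_k$. By Bakken's theorem the extensions are holomorphic.

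\stmt{Lemma 4.} {\em A point of multiplicity at least three lies in the cell of $T_0$, and all its weights are greater than $2$.}
\gap

{\em Proof.} Otherwise, for some $j\in\{1,2,3\}$, the point lies in the cell of $T_j$, or it lies in the cell of $T_0$ and has $\theta_j\le2$. In the second case apply $\Lambda_j$ and (\ref{flip}). In both cases we obtain coordinates $x$ for $T_j$ with $\theta_1,\theta_2\ge0$, $\theta_3\ge-2$, and $I_{T_j}>0$.

By (\ref{cross}), $X_1$ and $X_2$ lie in the lower half-plane, so $\theta_1,\theta_2>\pi$. Thus $x\in P$, and the extension in Lemma~3 sends $x$ to our point. The domain $P$ is a product of half-planes, and each $x_k$ is at distance at least $\pi-2$ from the boundary of its half-plane. By (\ref{table}), $\xi_3/\xi_1$ is $\kappa$, $-1-\kappa$ or $1$. So the Schwarz--Pick lemma in $P$ gives
$$\left|\frac{\dot\kappa}{\xi_1}\right|\le\frac{\Im\kappa\cdot\max\{1,|\kappa|,|1+\kappa|\}}{\pi-2}\le\frac{|\kappa||1+\kappa|}{\pi-2}.$$
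The last step holds because $\Im\kappa=\Im(\kappa(1+\overline\kappa))$ does not exceed any of $|\kappa|$, $|1+\kappa|$, $|\kappa||1+\kappa|$. Hence $|\eta|<1$, and the multiplicity is two by (\ref{eta}). This is a contradiction.
\gap

{\em Proof of Theorem 3.} By Lemma~4 we may work with $T_0$ and $x\in\HH^3$. If $X_1X_3=1$, then $E=(1+X_2)(1+X_3)$, and the multiplicity is at most two. Otherwise $E=0$ implies $X_1,X_3\ne-1$. Near any zero of $F$ with $X_1,X_3\neq-1$, the function $F$ is a non-vanishing multiple of
$$R=\log\left(-\frac{X_2X_3(1+X_1)}{1+X_3}\right).$$
Put $u=1/(1+X_1)$, $v=1/(1+X_3)$ and $\delta=\dot\kappa/\xi_2$. With $D=\xi_1^{-1}\partial/\partial\lambda$ as before, we have $Dx=(1,\kappa,-1)$ and $D\kappa=\kappa\delta$. Therefore
\begin{equation}\label{DR}
DR=\kappa-(u+v-1),\qquad D^2R=\kappa\left(\delta-(u-v)\right)+(u-v)DR.
\end{equation}
On the surface $R=0$ we take $\tau=u+v-1$ and $\nu=u-v$ as local coordinates. Then
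\begin{equation}\label{par}
X_1=\frac{1-\tau-\nu}{1+\tau+\nu},\qquad X_2=-\frac{1+\tau+\nu}{1-\tau+\nu},\qquad X_3=\frac{1-\tau+\nu}{1+\tau-\nu}.
\end{equation}
By (\ref{DR}), the multiplicity is at least three if and only if $(\kappa,\delta)=(\tau,\nu)$.

Next we find a domain in which this is a fixed point problem. For $\tau\in\HH$ let $\rho(\tau)=\Im\tau\cdot\max\{1,1/|\tau|\}$. By (\ref{SP}),
\begin{equation}\label{delta}
|\delta|\le\rho(\kappa)/\min_k\theta_k\quad\mbox{in }\HH^3.
\end{equation}
For real $a\ne0$ we have $|\tau+a|\ge\Im\tau$ and $|\tau+a|\ge|a|\Im\tau/|\tau|$, so
\begin{equation}\label{rho}
|\tau+a|\,|\tau+1/a|\ge\rho(\tau)^2,\qquad\mbox{in particular}\quad|1\pm\tau|\ge\rho(\tau).
\end{equation}
Let
$$V=\{(\tau,\nu):\tau\in\HH,\ |\nu|<\rho(\tau)/2\}.$$
For $\nu=0$, the three expressions (\ref{par}) lie in the lower half-plane. In $V$, each of them differs from its value at $\nu=0$ by a ratio of two factors of the form $1\pm\nu/(1\pm\tau)$. By (\ref{rho}), these factors lie in the disc of radius $1/2$ about $1$, so their arguments are less than $\pi/6$ in absolute value. Hence the expressions (\ref{par}) have holomorphic logarithms $\psi=(\psi_1,\psi_2,\psi_3)$ in $V$ such that
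\begin{equation}\label{psi}
\pi<\Im\psi_k(\tau,0)<2\pi,\qquad 2\pi/3<\Im\psi_k(\tau,\nu)<7\pi/3.
\end{equation}
For $n\in\N^3$ define
$$\Psi_n(\tau,\nu)=(\kappa(x),\delta(x)),\qquad\mbox{where}\quad x=2\pi in+\psi(\tau,\nu)\in\HH^3.$$

A fixed point of $\Psi_n$ gives a point of multiplicity at least three. Conversely, at a point of multiplicity at least three, Lemma~4 and (\ref{delta}) show that $(\tau,\nu)=(\kappa,\delta)\in V$. So $x=2\pi in+\psi(\tau,\nu)$ with $n\in\Z^3$. By (\ref{psi}), the weights determine $n$, and $n\in\N^3$ because they exceed $2$.

By (\ref{delta}) and (\ref{psi}), the image of $\Psi_n$ lies in the set
$$|\nu|\le\frac{3}{2\pi}\,\rho(\tau),\qquad\mbox{where}\quad\frac{3}{2\pi}<\frac12.$$
On the bounded domain $V_L=V\cap\{\tau\in B_L\}$ we have $|\Re\psi_k|\le L+O(1)$. As in Lemma~2, the first component of $\Psi_n$ maps $V_L$ into $B_{L/2}$ for all large $L$. So $\Psi_n$ maps $V_L$ into a compact subset of $V_L$. By the theorem of Earle and Hamilton, $\Psi_n$ has exactly one fixed point in $V$, and the derivative of $\Psi_n-\mathrm{id}$ there is invertible. This gives the correspondence with $\N^3$. Conjugation interchanges $\theta_1$ and $\theta_3$, hence $n_1$ and $n_3$. So the real points are those with $n_1=n_3$.

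In view of (\ref{DR}), the invertibility means that $R,DR,D^2R$ have independent differentials. The same is then true of $F,F_\lambda,F_{\lambda\lambda}$. As $F_\lambda=F_{\lambda\lambda}=0$ at our point, their Jacobian equals
$$F_{\lambda\lambda\lambda}\,\frac{\partial(F,F_\lambda)}{\partial(b,J)}\neq0.$$
So the multiplicity is exactly three, and the Weierstrass preparation theorem gives the cubic normal form. The quadratic normal form at a double eigenvalue follows in the same way from $dF\neq0$.

It remains to prove (\ref{strip}). By (\ref{table}),
$$\Re J=n_1+n_3+\Im(\psi_1+\psi_3)/(2\pi).$$
The last term lies in $(1,2)$ when $\nu=0$. As $V$ is connected, it suffices to show that
$$c=\exp(\psi_1+\psi_3)=\frac{(1-\tau)^2-\nu^2}{(1+\tau)^2-\nu^2}$$
is never positive in $V$. The value $c=1$ would give $\tau=0$. Any other $c>0$ would give
$$\nu^2=\tau^2+2\,\frac{c+1}{c-1}\,\tau+1=(\tau+a)(\tau+1/a)$$
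with real $a$. Then $|\nu|\ge\rho(\tau)$ by (\ref{rho}), which is impossible in $V$. Theorem~3 is proved.

\section*{Appendix A. Weights for large $\lambda$}

We show that {\em if $b$ and $J$ stay bounded and $\lambda\to\infty$, then the largest weight tends to infinity.}

The lunes are recovered from $f$ by Thurston's construction \cite[section 2]{GM}. Consider the discs in the plane which $f$ maps univalently onto round discs, and which have exactly two boundary points at infinity. The hyperbolic geodesics joining these two points fill the lunes. Suppose that a branch of $\log(y_r/y_p)$ maps a domain with ends in non-adjacent sectors $S_p,S_r$ conformally onto a horizontal strip of width $w>\pi$. Every interior substrip of width $\pi$ gives such a disc, so $\theta_{pr}\ge w-\pi$.

Passing to a subsequence, we may assume that $\lambda/|\lambda|\to c$. The substitution $z=|\lambda|^{1/4}u$ transforms the equation into
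$$y_{uu}=|\lambda|^{3/2}U(u)y,$$
where $U$ is a monic quartic tending to $U_0=u^4+c$. The critical trajectories $U_0\,du^2>0$ divide the plane into half-plane domains and strip domains, and each strip domain joins two non-adjacent sectors \cite{Strebel}. There is at least one strip domain. Otherwise all integrals of $\sqrt{U_0}$ between zeros of $U_0$ would be real. But the integral along a side of the square formed by the zeros is non-zero, and the rotation $u\mapsto iu$ multiplies it by $\pm i$.

Let this strip join $S_p$ and $S_r$. When $U$ is close to $U_0$, the differential $U\,du^2$ has a strip of trajectories $\Sigma$ with the same ends, whose width and distance from the zeros of $U$ are bounded below. The integrals of $|U^{-1/4}(U^{-1/4})''\,du|$ along these trajectories are uniformly bounded. So the Liouville--Green approximation \cite[Ch.~6, Theorem 11.1]{Olver} gives
$$\log(y_r/y_p)=2|\lambda|^{3/4}\int\sqrt{U}\,du+\mathrm{const}+o(1),$$
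uniformly in $\Sigma$. Therefore $\log(y_r/y_p)$ maps a subdomain of $\Sigma$ conformally onto a horizontal strip whose width is at least a constant multiple of $|\lambda|^{3/4}$. Thus $\theta_{pr}\to\infty$.

\end{document}
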